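\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bdy}{\partial_{\infty}M}

\begin{document}

\begin{center}
{\large\bf A short proof of the decay of asymptotically hyperbolic mass\\
under Ricci flow}\\
\vspace{18pt}
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
{\bf Abstract}
\end{center}

\noindent Balehowsky and Woolgar proved that normalized Ricci flow
multiplies the mass of an asymptotically hyperbolic $n$-manifold by
$e^{-(n-2)t}$. We give a short proof, valid pointwise for the mass
aspect and in every dimension $n\ge 2$, which does not require the
order-by-order expansion of the Ricci tensor. The asymptotic
conditions persist because the boundary jet of the metric starts at an
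equilibrium of an ordinary differential equation. The decay rate then
comes from the traced Riccati and Gauss equations.

\section{Introduction}

\noindent The ADM mass of an asymptotically flat manifold does not
change under Ricci flow \cite{DM, OW}. Asymptotically hyperbolic
manifolds also have a mass \cite{Wang, CH}, and the flow adapted to
them is
\begin{equation}
\frac{\partial g}{\partial t}=-2E[g]\ ,\qquad E[g]:=\Ric[g]+(n-1)g\ ,
\label{flow}
\end{equation}
where $n$ is the dimension. Bahuaud \cite{Bahuaud} showed that this
flow has short-time solutions within the class of smoothly conformally
compact, asymptotically hyperbolic metrics. Balehowsky and Woolgar
\cite{BW} then found that along it the mass decays. They used this to
rule out breathers of nonzero mass, to reprove rigidity in the
positive mass theorem, and to test a conjecture of Horowitz and Myers
\cite{HM}. Our purpose is to give a simpler proof of their result,
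which we state together with its pointwise form. The terms are defined
in section 2.

\bigskip
\noindent{\bf Theorem 1.1 (Balehowsky--Woolgar).} {\sl Suppose that
$n\ge 2$ and that $g(t)$, $0\le t<T$, is an asymptotically hyperbolic
solution of (\ref{flow}) whose initial metric has mass aspect
$\sigma_0$ and mass $m_0$. Then every $g(t)$ has a well-defined mass
aspect and mass, and these are}
\begin{equation}
\sigma(t)=e^{-(n-2)t}\sigma_0\ ,\qquad m(t)=e^{-(n-2)t}m_0\ .
\label{decay}
\end{equation}
\medskip

The proof in \cite{BW} (see also the thesis \cite{Thesis}) perturbs the
model metric at an arbitrary order between $1$ and $n$ and expands
every component of the Ricci tensor. This is done in a non-Gaussian
gauge, since the flow does not preserve Gaussian coordinates. The
outcome is a coupled linear system at each order. An induction
disposes of the orders below $n$, and a linear combination of the
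equations at order $n$ gives (\ref{decay}). A second derivation there,
by Ricci-DeTurck flow, rests on the same expansion. We know of no
other proof.

Here the expansion, the induction, and the coupled system are all
dispensed with. The orders below $n$ are treated at once, using only
the fact that each derivative in the compactified flow equation comes
with a factor of the defining function. At order $n$, we need only two
scalar curvature quantities of one metric at one instant. These can be
found in that metric's own Gaussian gauge, where both are determined by
the mean curvature of the level sets. This also accounts for the
exponent $n-2$: the $n$ is the fall-off rate of the mean curvature
deficit, and the $2$ comes from the quadratic term in the Riccati
equation.

Several ingredients have precedents. Applying ODE uniqueness to
boundary Taylor coefficients is an idea of \cite{BW}, used again,
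order by order, by Bahuaud, Mazzeo, and Woolgar \cite{BMW2}.
Persistence of the fall-off of $E$ can also be obtained from a maximum
principle \cite{QSW, BMW1}. The formula in our Lemma 4.1 is that of
\cite[Lemma 4.1]{BW}; we reprove it with a single change of
coordinates. The relation between the mass aspect and the normal
component of $E$ appears in \cite{BW} as a consequence of the full
expansion, and general formulas for mass in terms of Ricci curvature
are given by Herzlich \cite{Herzlich} and by Gicquaud and Sakovich
\cite{GS}. For mass as a mean curvature deficit, see Jang and Miao
\cite{JM}. None of these results is assumed below. Apart from textbook
facts, we use only the existence and uniqueness of Gaussian
coordinates at infinity (Lemma 2.2), which already underlies the
definition of the mass.

Section 2 contains the definitions. Section 3 shows that the flow
preserves the fall-off of the metric, and section 4 completes the
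proof of Theorem 1.1.

\section{Asymptotically hyperbolic metrics and their mass}

\noindent Let $M$ be the interior of a compact $n$-manifold $\tilde M$
with boundary $\bdy$. Near $\bdy$ we use collar coordinates $(x,y^A)$,
where $x$ is a defining function for $\bdy$ and the $y^A$ are local
coordinates on $\bdy$. The index $1$ refers to $x$.

We write $\cO(x^j)$ for $x^j$ times a function that is smooth up to
$x=0$. For tensors, the notation refers to coordinate components. We
abbreviate
\[
u\simeq v\quad\Longleftrightarrow\quad u-v=\cO(x^{n+1})\ .
\]
This relation is preserved by $x\partial_x$ and by
$\partial/\partial y^A$. If $u=\cO(x^n)$, then $x\partial_xu\simeq nu$.

\bigskip
\noindent{\bf Definition 2.1.} A metric $g$ on $M$ is {\it
asymptotically hyperbolic} if $\tilde g:=x^2g$ extends to a smooth
metric on $\tilde M$ with $|dx|_{\tilde g}=1$ along $\bdy$. An {\it
asymptotically hyperbolic solution} of (\ref{flow}) is a solution by
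such metrics for which $\tilde g(t)$ is smooth on
$\tilde M\times[0,T)$.
\bigskip

\noindent These are the solutions constructed in \cite{Bahuaud} and
considered in \cite{BW}. The next lemma is standard. It amounts to
solving a non-characteristic first-order equation; see \cite{GL}, or
Lemma 2.1 of \cite{Graham} and the paragraph following its proof.

\bigskip
\noindent{\bf Lemma 2.2 (Graham--Lee).} {\sl Let $g$ be asymptotically
hyperbolic. Near $\bdy$ there is a unique smooth function $\omega$,
vanishing on $\bdy$, such that $\hat x:=e^{\omega}x$ satisfies
$|d\hat x|_{\hat x^2g}=1$. If $\hat y^A$ denotes the extension of
$y^A|_{\bdy}$ that is constant along the gradient lines of $\hat x$,
then $\hat x^2g$ has the form
$d\hat x^2+\gamma_{AB}\,d\hat y^Ad\hat y^B$.}
\bigskip

Now fix a metric $g_{(k)}$ on $\bdy$ of constant curvature
$k\in\{-1,0,1\}$. The {\it model metric} on the collar is
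\begin{equation}
b:=x^{-2}\left(dx^2+\beta_x\right)\ ,\qquad
\beta_x:=\left(1-kx^2/4\right)^2g_{(k)}\ . \label{model}
\end{equation}
It has constant curvature $-1$, so $E[b]=0$.

\bigskip
\noindent{\bf Definition 2.3.} Collar coordinates are a {\it Wang
gauge} for $g$ if, in them,
\begin{equation}
g=x^{-2}\left(dx^2+\gamma_x\right)\ ,\qquad
\gamma_x\simeq\beta_x+\frac{x^n}{n}\kappa\ , \label{wang}
\end{equation}
where $\gamma_x$ is a family of metrics on $\bdy$ and $\kappa$ is a
symmetric tensor on $\bdy$. When a Wang gauge exists, the {\it mass
aspect} and the {\it mass} of $g$ are
\begin{equation}
\sigma:=g_{(k)}^{AB}\kappa_{AB}\ ,\qquad
m:=\int_{\bdy}\sigma\,d\mu_{g_{(k)}}\ . \label{mass}
\end{equation}
\medskip

\noindent Since $g_{(k)}$ is fixed, the uniqueness in Lemma 2.2 makes
these unambiguous. For $k=0$ this is the definition of \cite{BW}. For
$k=1$, the metric is written in \cite{Wang, BW} as
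$(\sinh s)^{-2}[ds^2+g_{(1)}+s^n\kappa/n+\cO(s^{n+1})]$. The
substitution $x=2\tanh(s/2)$ turns this into (\ref{wang}) with the
same $\kappa$, because $ds/\sinh s=dx/x$, $1/\sinh s=(1-x^2/4)/x$, and
$s=x+\cO(x^3)$. The case $k=-1$ is not treated in \cite{BW}, but costs
nothing extra here.

\bigskip
\noindent{\bf Definition 2.4.} A symmetric $2$-tensor $S$ on the collar
has {\it order $n$} if $x^2S=\cO(x^n)$. For such $S$, and with
$\nu:=-x\partial_x$, we define a function on $\bdy$ by
\begin{equation}
\Lambda(S):=\lim_{x\to0}x^{-n}\big(n\tr_bS-S(\nu,\nu)\big)\ .
\label{Lambda}
\end{equation}
\medskip

\noindent Thus $\Lambda(S)$ is a fixed linear combination of the
components of $x^{2-n}S$ at $x=0$. If $g-b$ has order $n$, we may
replace $\tr_b$ by $\tr_g$ in (\ref{Lambda}).

\section{The flow of boundary jets}

\noindent The conformal transformation law for Ricci curvature
\cite[1.159]{Besse} reads
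\[
x^2E[g]=x^2\Ric[\tilde g]
+x\left[(n-2)\tilde\nabla^2x+(\tr_{\tilde g}\tilde\nabla^2x)\,\tilde g\right]
+(n-1)\left(1-|dx|^2_{\tilde g}\right)\tilde g\ .
\]
All that we need from it is that, in the coordinates $(x,y^A)$, there
is one factor of $x$ for each derivative of $\tilde g$. That is,
\begin{equation}
x^2E[g]=F\left(\tilde g,\ x\,\partial\tilde g,\ x^2\partial^2\tilde g\right)\ ,
\label{F}
\end{equation}
where $F$ is smooth wherever its first argument is positive definite.
In particular, since $E[b]=0$, if $g-b$ has order $n$ then so does
$E[g]$.

\bigskip
\noindent{\bf Proposition 3.1.} {\sl If $g(t)$ is an asymptotically
hyperbolic solution of (\ref{flow}) and $g(0)-b$ has order $n$, then
$g(t)-b$ has order $n$ for all $t\in[0,T)$. Moreover,
$x^{2-n}(g(t)-b)$ is smooth in $(x,y,t)$ up to $x=0$.}

\bigskip
\noindent{\bf Proof.} Centre the coordinates at a point $p\in\bdy$, and
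let $Ju$ be the Taylor polynomial of $u$ at $p$ of total degree $n-1$
in all the variables $(x,y^A)$. The operators $x\partial_i$ and
$x^2\partial_i\partial_j$ preserve the degree of homogeneous
polynomials, so they commute with $J$. By (\ref{flow}), (\ref{F}), and
the chain rule, $P(t):=J\tilde g(t)$ therefore satisfies
\[
\frac{dP}{dt}=-2\,J\,F\left(P,\ x\,\partial P,\ x^2\partial^2P\right)\ .
\]
This is a smooth autonomous ODE for the finitely many coefficients of
$P$. Since $E[b]=0$, the polynomial $J(x^2b)$ is an equilibrium, and
by hypothesis $P(0)=J(x^2b)$. Hence $P(t)=J(x^2b)$ for all $t$. As $p$
was arbitrary, $\tilde g(t)-x^2b$ vanishes on $\bdy$ along with its
first $n-1$ derivatives. Both claims now follow from Taylor's theorem
with integral remainder. \qed

\section{Mean curvature and mass}

\noindent The two lemmas of this section concern a single metric $g$.
They evaluate $\Lambda$ on $g-b$ and on $E[g]$.

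\bigskip
\noindent{\bf Lemma 4.1.} {\sl If $g-b$ has order $n$, then $g$ has a
Wang gauge $(\hat x,\hat y^A)\simeq(x,y^A)$, and its mass aspect is
$\sigma=\Lambda(g-b)$.}

\bigskip
\noindent{\bf Proof.} Put $h:=x^2(g-b)=\cO(x^n)$, and take $\omega$,
$\hat x$, and $\hat y^A$ from Lemma 2.2. The equation for $\omega$ is
$|dx+x\,d\omega|^2_{\tilde g}=1$, or
\[
x\,Z\omega=1-|dx|^2_{\tilde g}\simeq h_{11}\ ,\qquad
Z:=2\tilde\nabla x+x\tilde\nabla\omega=2\partial_x+\cO(x)\ .
\]
Thus $Z\omega=\cO(x^{n-1})$. Since $Z$ is transverse to $\bdy$, where
$\omega=0$, integration along $Z$ gives $\omega=\cO(x^n)$. The
equation then reduces to $2n\omega\simeq h_{11}$.

It follows that $\hat x\simeq x$. The gradient lines of $\hat x$ are
tangent to $\tilde\nabla x+x\tilde\nabla\omega=\partial_x+\cO(x^n)$,
so $dy^A/dx=\cO(x^n)$ along them, and $\hat y^A\simeq y^A$.
Differentiating these relations tangentially gives
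$\partial/\partial\hat y^A\simeq\partial/\partial y^A$. The tangential
components of $\hat x^2g=e^{2\omega}\tilde g$ are therefore
\[
\gamma_{AB}\simeq e^{2\omega}\tilde g_{AB}
\simeq(\beta_x)_{AB}+h_{AB}+\frac1n h_{11}\,g_{(k)AB}\ .
\]
To this accuracy, the right side may be evaluated at $(\hat x,\hat y)$
instead of $(x,y)$. So the hatted coordinates are a Wang gauge, with
$x^n\kappa_{AB}\simeq nh_{AB}+h_{11}g_{(k)AB}$. Taking the trace,
\[
x^n\sigma\simeq n\,g_{(k)}^{AB}h_{AB}+(n-1)h_{11}
\simeq n\tr_b(g-b)-(g-b)(\nu,\nu)\ ,
\]
which is the assertion. \qed

\bigskip
\noindent{\bf Lemma 4.2.} {\sl In a Wang gauge for $g$, we have
$\Lambda(E[g])=\frac12(n-2)\sigma$.}

\bigskip
\noindent{\bf Proof.} For both $g$ and $b$, the field $\nu$ is the
geodesic unit normal to the level sets $\Sigma$ of $x$. Let
$K=I-\frac12\gamma_x^{-1}\,x\partial_x\gamma_x$ be their shape operator
in $g$, $H=\tr K$ their mean curvature, and $R_\Sigma=x^2R[\gamma_x]$
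their scalar curvature. The traced Riccati and Gauss equations are
\begin{equation}
\Ric(\nu,\nu)=-\nu H-\tr(K^2)\ ,\qquad
R=R_\Sigma+2\Ric(\nu,\nu)+\tr(K^2)-H^2\ . \label{RG}
\end{equation}
Let $\delta$ denote the value of a quantity for $g$ minus its value
for $b$. From (\ref{wang}) we have $\delta R_\Sigma\simeq0$ and
$\delta K\simeq-\frac12x^ng_{(k)}^{-1}\kappa$, so that
$\delta H\simeq-\frac12x^n\sigma$. Since both shape operators equal
$I+\cO(x)$,
\[
\delta(\nu H)\simeq-n\,\delta H\ ,\qquad
\delta\tr(K^2)\simeq2\,\delta H\ ,\qquad
\delta(H^2)\simeq2(n-1)\,\delta H\ .
\]
Now apply $\delta$ to (\ref{RG}). As $E[b]=0$, the result is
\[
E(\nu,\nu)\simeq(n-2)\,\delta H\ ,\qquad
\tr_gE\simeq\big[2(n-2)+2-2(n-1)\big]\delta H=0\ .
\]
Hence $n\tr_gE-E(\nu,\nu)\simeq\frac12(n-2)x^n\sigma$. \qed

\bigskip
\noindent{\bf Proof of Theorem 1.1.} Define $b$ and $\Lambda$, once and
for all, in a Wang gauge for $g(0)$. By Proposition 3.1 and Lemma 4.1,
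each $g(t)$ has a Wang gauge and its mass aspect is
$\sigma(t)=\Lambda(g(t)-b)$. That gauge differs from the fixed one by
$\cO(x^{n+1})$, so for any $S$ of order $n$ the components of
$x^{2-n}S$ on $\bdy$ are the same in both. The two gauges thus define
the same $\Lambda$, and Lemma 4.2 applies at each $t$. The smoothness
in Proposition 3.1 lets us differentiate under $\Lambda$:
\[
\frac{\partial\sigma}{\partial t}
=\Lambda\left(\frac{\partial g}{\partial t}\right)
=-2\Lambda(E[g(t)])=-(n-2)\sigma\ .
\]
This gives the first formula in (\ref{decay}), and the second is its
integral over $\bdy$. \qed

\begin{thebibliography}{99}

\bibitem{Bahuaud} E Bahuaud, {\it Ricci flow of conformally compact
metrics}, Ann Inst H Poincar\'e Anal Non Lin\'eaire 28 (2011)
813--835, arXiv:1011.2999.

\bibitem{BMW1} E Bahuaud, R Mazzeo, and E Woolgar, {\it Renormalized
volume and the evolution of APEs}, arXiv:1307.4788.

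\bibitem{BMW2} E Bahuaud, R Mazzeo, and E Woolgar, {\it Ricci flow and
volume renormalizability}, SIGMA 15 (2019) 057, arXiv:1607.08558.

\bibitem{Thesis} T Balehowsky, {\it The Ricci flow of asymptotically
hyperbolic mass}, MSc thesis, University of Alberta (2012).

\bibitem{BW} T Balehowsky and E Woolgar, {\it The Ricci flow of
asymptotically hyperbolic mass and applications}, J Math Phys 53
(2012) 072501, arXiv:1110.0765.

\bibitem{Besse} AL Besse, {\it Einstein manifolds} (Springer, Berlin,
1987).

\bibitem{CH} PT Chru\'sciel and M Herzlich, {\it The mass of
asymptotically hyperbolic Riemannian manifolds}, Pacific J Math 212
(2003) 231--264.

\bibitem{DM} X Dai and L Ma, {\it Mass under the Ricci flow}, Commun
Math Phys 274 (2007) 65--80.

\bibitem{GS} R Gicquaud and A Sakovich, {\it A definition of the mass
aspect function for weakly regular asymptotically hyperbolic
manifolds}, arXiv:2502.00125.

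\bibitem{Graham} CR Graham, {\it Volume and area renormalizations for
conformally compact Einstein metrics}, Rend Circ Mat Palermo (2) Suppl
63 (2000) 31--42, arXiv:math/9909042.

\bibitem{GL} CR Graham and JM Lee, {\it Einstein metrics with
prescribed conformal infinity on the ball}, Adv Math 87 (1991)
186--225.

\bibitem{Herzlich} M Herzlich, {\it Computing asymptotic invariants
with the Ricci tensor on asymptotically flat and asymptotically
hyperbolic manifolds}, Ann Henri Poincar\'e 17 (2016) 3605--3617,
arXiv:1503.00508.

\bibitem{HM} GT Horowitz and RC Myers, {\it The AdS/CFT correspondence
and a new positive energy conjecture for general relativity}, Phys Rev
D 59 (1998) 026005.

\bibitem{JM} HC Jang and P Miao, {\it Hyperbolic mass via
horospheres}, arXiv:2102.01036.

\bibitem{OW} T Oliynyk and E Woolgar, {\it Rotationally symmetric Ricci
flow on asymptotically flat manifolds}, Commun Anal Geom 15 (2007)
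535--568.

\bibitem{QSW} J Qing, Y Shi, and J Wu, {\it Normalized Ricci flows and
conformally compact Einstein metrics}, Calc Var Partial Differential
Equations 46 (2013) 183--211.

\bibitem{Wang} X Wang, {\it The mass of asymptotically hyperbolic
manifolds}, J Differential Geom 57 (2001) 273--299.

\end{thebibliography}

\end{document}
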